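# Superlinear generalized Newton methods under an error bound alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanh, Mordukhovich, Phat and Tran proved that a coderivative-based regularized Newton method converges superlinearly under metric regularity. They asked whether a local error bound suffices. For their method we show that it does not. We then give a globally convergent method for which it does. The new method converges Q-superlinearly under an error bound and semismoothness\* at the limit point only. It needs no convexity, isolated solution, strict complementarity or uniform semismoothness. Under metric regularity it eventually becomes the pure generalized Newton method. Finally, we determine the exact cost of dropping metric regularity: in dimension $n$, convergence can be $n$-step superlinear in the number of oracle calls, but no deterministic method is always $(n-1)$-step superlinear.

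## 1. Introduction

### Known results

The regularized Newton method of [1] minimizes a $C^{1,1}$ function $\varphi$ on $\mathbb R^n$. It solves
$$-\nabla\varphi(x_k)\in\partial^2\varphi(x_k)(d_k)+c\,|\nabla\varphi(x_k)|\,d_k \tag{1.1}$$
and performs an Armijo search with parameter $\sigma\in(0,\frac12)$. The main theorem [1, Theorem 4.3] gives Q-superlinear convergence under four hypotheses:

1. $\partial^2\varphi$ is positive semidefinite on the initial level set.
2. $\nabla\varphi$ is metrically regular around an accumulation point $\bar x$.
3. $\nabla\varphi$ is semismooth\* at $\bar x$.
4. Either $\nabla\varphi$ is directionally differentiable at $\bar x$, or $\sigma$ is below a problem-dependent threshold.

Theorem 5.7 of [1] transfers this to the sum of a convex quadratic and a convex function. Hypotheses 1 and 2 force strong convexity near $\bar x$. Remark 4.4 of [1] asks whether hypothesis 2 can be weakened, for example to a local error bound. Remark 3.7 asks whether hypothesis 4 is needed.

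Later work in this line still assumes tilt stability [2, 3] or SCD regularity [4]. Results that allow singular generalized Hessians add other structure to the error bound:

- a Lipschitz Hessian [5];
- strict differentiability of the residual, or strict complementarity [6, 7];
- further conditions on the generalized Jacobians near the solution set [8, 9].

Proximal Newton methods also handle degenerate solutions [10], but they keep the nonsmooth term inside each subproblem.

The closest result is SuperPolyak, by Charisopoulos and Davis [11]. Applied to $r=|\nabla\varphi|$, it converges locally superlinearly under an error bound, with $n$ oracle calls per iteration. For an isolated solution, semismoothness suffices. For a nonisolated solution set $Z$, it assumes *(b)-regularity*:
$$|r(x)+\langle v,z-x\rangle|\le C|z-x|^{1+p}$$
for all $x$ and all $z\in Z$ near $\bar x$, where $v$ is a generalized gradient of $r$ at $x$. This condition is restrictive. It already fails at $0$ for $\varphi(x)=\frac12\max(x,0)^2$, whatever $v$ is used: take $x=t>0$ and compare $z=0$ with $z=-t$.

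### New results

- **Theorem 1** replaces hypotheses 1 and 2 by an error bound of Polyak–Łojasiewicz type and removes hypothesis 4. It does not need (b)-regularity. It also covers composite problems with a nonquadratic, nonconvex smooth part, and fixed points of averaged operators.
- **Theorem 5** shows that the algorithm has to change: method (1.1) can be only linearly convergent under an error bound. **Proposition 6** removes hypothesis 4 for the original methods of [1].
- **Theorem 7** shows that $n$ oracle calls per superlinear gain are necessary and sufficient.

To my knowledge these results are new. The inner loop of our algorithm is the PolyakBundle recursion of [11], and the use of a first-order fallback also follows [11].

The new ingredient in Theorem 1 is the acceptance rule. Semismoothness at $\bar x$ bounds linearization errors only by $o(|x-\bar x|)$. This is useless when $x$ is much closer to another solution than to $\bar x$. Our rule forces the unknown limit to lie, with a margin, in a ball around $x_k$ whose radius is proportional to the residual.

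All rates are asymptotic and assume exact arithmetic. Under (b)-regularity, [11] obtains order $1+p$. Under pointwise semismoothness of order $p$, we prove the smaller order $1+p/(n+1)$.

## 2. The method and the main theorem

### Problems

We treat three cases. Each has a locally Lipschitz residual $F:\mathbb R^n\to\mathbb R^n$, a merit function $\Phi$ and a basic step $G$. Write $r=|F|$ and $Z=F^{-1}(0)$.

**Case I.** $\varphi$ is bounded below and has a locally Lipschitz gradient. Put $F=\nabla\varphi$, $\Phi=\varphi$ and $Gx=x-tF(x)$. Here $t$ is the largest number in $\{1,\frac12,\frac14,\dots\}$ with $\varphi(x-tF(x))\le\varphi(x)-\frac t2r(x)^2$.

**Case II.** $\varphi=f+g$ is bounded below, $\nabla f$ is $L_f$-Lipschitz, and $g$ is proper, lsc and convex. Fix $0<\gamma<1/L_f$. Put $Gx=\operatorname{prox}_{\gamma g}(x-\gamma\nabla f(x))$ and $F=(I-G)/\gamma$. Let $\Phi$ be the forward–backward envelope [12]:
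$$\Phi(x)=\min_z\Big\{f(x)+\langle\nabla f(x),z-x\rangle+\tfrac1{2\gamma}|z-x|^2+g(z)\Big\}.$$

**Case III.** $G$ is an averaged nonexpansive map with a fixed point, for example a Douglas–Rachford operator. Put $F=I-G$ and $\Phi=r^2$.

The *convex cases* are Case I with $\varphi$ convex, Case II with $f$ convex, and Case III.

### Hypotheses

The method uses a locally bounded family of nonempty sets $\mathcal H(x)$ of $n\times n$ matrices. The default is $\mathcal H=\partial_BF$, the set of limits of Jacobians. In Case I one then has $Hv\in\partial^2\varphi(x)(v)$ for $H\in\mathcal H(x)$, so the method is coderivative-based in the sense of [1].

We use two hypotheses at a point $\bar x\in Z$.

**(EB)** In Cases I and II, $\bar x$ is a local minimizer and, for some $\kappa$,
$$\varphi(x)-\varphi(\bar x)\le\kappa\operatorname{dist}(0,\partial\varphi(x))^2$$
whenever $(x,\varphi(x))$ is near $(\bar x,\varphi(\bar x))$. In Case III, $\operatorname{dist}(x,Z)\le\kappa r(x)$ near $\bar x$.

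**(SS)** As $t\downarrow0$,
$$\omega(t):=\sup\Big\{\frac{|F(y)-H(y-\bar x)|}{|y-\bar x|}:\ 0<|y-\bar x|\le t,\ H\in\mathcal H(y)\Big\}\to0 .$$

For convex $\varphi$, the subgradient inequality shows that (EB) follows from the local error bound $\operatorname{dist}(x,Z)\le\kappa\operatorname{dist}(0,\partial\varphi(x))$. If $\mathcal H$ is contained in the Clarke Jacobian $\partial F$, then (SS) holds whenever $F$ is semismooth\* at $\bar x$ [13, Proposition 3.7].

### The algorithm

A **sweep** from $x$ starts with $y_0=x$ and $P_0=I$. For $j=0,\dots,n-1$ it picks $H_j\in\mathcal H(y_j)$ and sets
$$h_j=\frac{H_j^{\top}F(y_j)}{r(y_j)},\qquad p_j=P_jh_j,$$
$$y_{j+1}=y_j-\frac{r(y_j)}{|p_j|^2}\,p_j,\qquad P_{j+1}=P_j-\frac{p_jp_j^{\top}}{|p_j|^2}.$$
It ends early if $r(y_j)=0$ or $p_j=0$. Each $P_j$ is an orthogonal projector of rank $n-j$. Apart from oracle calls, a sweep costs $O(n^3)$ operations, like one dense Newton solve.

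**Algorithm A.** Choose any $x_0\in\mathbb R^n$, $R_0>0$ and $D>0$. Stop as soon as a zero of $F$ is found. At iteration $k$ put
$$r_k=r(x_k),\qquad \ell_k(y)=|y-x_k|+3R_k\,r(y).$$
Call $y$ *safe* if $\Phi(y)\le\Phi(x_k)$ and $|y-x_k|\le D\sqrt{r_k}$.

1. **Newton step.** Pick $H\in\mathcal H(x_k)$. If $H$ is invertible, compute $y^N=x_k-H^{-1}F(x_k)$. Accept $x_{k+1}=y^N$ if $y^N$ is safe and
$$\ell_k(y^N)\le2R_kr_k,\qquad \|H^{-1}\|\,r(y^N)\le Dr_k .$$
2. **Sweep.** Otherwise run a sweep from $x_k$. The *trial points* are $y_1,y_2,\dots$ together with $y^N$, if it was computed. A trial point $y$ is *admissible* if it is safe and $\ell_k(y)\le R_kr_k$. If there are admissible points, let $x_{k+1}$ be one with least residual.
3. **Fallback.** Otherwise let $x_{k+1}=G^ix_k$, where $i$ is the first index with $r(G^ix_k)\le r_k/6$. Let $R_{k+1}$ be the smallest of $R_k,2R_k,4R_k,\dots$ satisfying $|x_{k+1}-x_k|\le\frac12R_{k+1}r_k$.

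After Step 1 or 2, set $R_{k+1}=R_k$. The algorithm does not use $\kappa$, $\omega$ or the optimal value.

**Theorem 1.** *Algorithm A is well defined. Suppose that it does not stop.*

**(a)** *We have $r_{k+1}\le\frac23r_k$ and $\Phi(x_{k+1})\le\Phi(x_k)$. Every accumulation point lies in $Z$. In the convex cases with $Z\ne\emptyset$, the sequence converges.*

**(b)** *Let (EB) and (SS) hold at an accumulation point $\bar x$, and put $e_k=|x_k-\bar x|$. Then $x_k\to\bar x$, Step 3 occurs only finitely often, and there is $C$ such that*
$$e_{k+1}\le C\,\omega(2e_k)^{1/(n+1)}\,e_k\qquad\text{for all large }k. \tag{2.1}$$
*The sequences $e_k$, $r_k$ and $\Phi(x_k)-\Phi(\bar x)$ all tend to zero Q-superlinearly.*

**(c)** *Suppose in addition that the matrices in $\mathcal H(x)$, for $x$ near $\bar x$, have uniformly bounded inverses. Then Step 1 is accepted for all large $k$, and $e_{k+1}\le C\omega(e_k)e_k$.*

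The hypotheses of [1, Theorems 4.3 and 5.7] for superlinear convergence imply those of (b) and (c), with $\mathcal H=\partial_BF$. Indeed, metric regularity of $F$ bounds the inverses of all nearby Jacobians and of their limits. In the composite case of [1], $F$ is a fixed invertible matrix times $\nabla\Phi$, so [1, Propositions 5.4 and 5.5] apply.

**Corollary 2.** *Let $\mathcal H\subset\partial F$.*

1. *If $F$ is semialgebraic and (EB) holds at an accumulation point, then the convergence has Q-order greater than one.*
2. *In Case II, let $f$ be convex quadratic and $g$ convex piecewise linear-quadratic, and let a minimizer exist. Then Algorithm A stops at a minimizer after finitely many iterations. This covers every Lasso problem and every convex quadratic program on a box.*

*Proof.* In part 1, $\omega(t)=O(t^p)$ for some $p>0$ by [14]. Apply (2.1).

In part 2, suppose the algorithm does not stop. By (a), it converges to some $\bar x\in Z$. The multifunction $\partial\varphi$ is polyhedral, so the local error bound holds [15]. The map $F$ is piecewise affine, and each piece active near $\bar x$ is active at $\bar x$. Hence $\omega(t)=0$ for small $t$. Now (2.1) gives $x_{k+1}=\bar x$, a contradiction. ∎

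## 3. Proof of Theorem 1

The first lemma collects standard facts about the basic step.

**Lemma 3.**

1. *For every $x$, $\Phi(Gx)\le\Phi(x)$ and $\inf_ir(G^ix)=0$.*
2. *Under (EB) there are $\rho,\kappa_1,\kappa_2,B>0$ such that, for $|x-\bar x|<\rho$ and all $i$,*
$$\kappa_1r(x)^2\le\Phi(x)-\Phi(\bar x)\le\kappa_2r(x)^2,\qquad |G^ix-x|\le B\,r(x). \tag{3.1}$$
3. *In the convex cases, $|Gx-z|\le|x-z|$ for all $z\in Z$.*

*Proof.* In Case III, $G$ is nonexpansive and $r(G^ix)$ decreases to $0$ [16, Chapter 5]. Also $|G^ix-x|\le2\operatorname{dist}(x,Z)$. This gives all three claims.

Consider Cases I and II. Here $Gx=x-t(x)F(x)$, where $t(x)$ is at most a constant $t_1$ and is bounded away from zero on bounded sets. Moreover, for some $a>0$,
$$\Phi(Gx)\le\Phi(x)-a\,t(x)\,r(x)^2. \tag{3.2}$$
In Case I this is the Armijo rule. In Case II it follows from $\Phi\le\varphi$ and the descent lemma, which gives
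$$\tfrac\gamma2(1-\gamma L_f)\,r(x)^2\le\Phi(x)-\varphi(Gx)\le\gamma\, r(x)^2. \tag{3.3}$$
In both cases $\Phi$ is continuous and bounded below.

*Claim 1.* Suppose $r(G^ix)\ge\delta>0$ for all $i$. By (3.2), the orbit has finite length. So $t(G^ix)$ is bounded away from zero, and (3.2) gives $\Phi(G^ix)\to-\infty$. This is impossible.

*Claim 2.* Put $\Delta=\Phi-\Phi(\bar x)$. In Case II,
$$F(x)+\nabla f(Gx)-\nabla f(x)\in\partial\varphi(Gx),$$
and this vector has norm at most $2r(x)$. As $x\to\bar x$, we have $Gx\to\bar x$ and $\varphi(\bar x)\le\varphi(Gx)\le\Phi(x)\to\Phi(\bar x)=\varphi(\bar x)$. So (EB) and (3.3) give $0\le\Delta\le\kappa_2r^2$ near $\bar x$. In Case I this is (EB) itself.

By (3.2), on a smaller neighbourhood,
$$\Delta(x)\ge\Delta(x)-\Delta(Gx)\ge\kappa_1r(x)^2$$
for some $\kappa_1\in(0,\kappa_2)$. Thus $\Delta(Gx)\le q^2\Delta(x)$, where $q=\sqrt{1-\kappa_1/\kappa_2}$. While the orbit stays in this neighbourhood, $r(G^ix)\le\sqrt{\kappa_2/\kappa_1}\,q^ir(x)$. Its length is therefore at most $Br(x)$, with $B=t_1\sqrt{\kappa_2/\kappa_1}/(1-q)$. By induction, an orbit starting close enough to $\bar x$ never leaves the neighbourhood.

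*Claim 3.* In Case II, $G$ is nonexpansive. In Case I, convexity and the Armijo rule give $|Gx-z|^2\le|x-z|^2-2t(\varphi(Gx)-\varphi(z))$. ∎

The next lemma is a version of the rank-or-progress alternative of [11]. It uses only one zero of $F$, which need not be the nearest one, and it uses no error bound.

**Lemma 4.** *Let $F(\bar x)=0$, $e=|x-\bar x|>0$, $L>0$ and $0<\alpha\le1$. Suppose that*
$$\|H\|\le L,\qquad|F(y)-H(y-\bar x)|\le\varepsilon e$$
*whenever $|y-\bar x|\le2e$ and $H\in\mathcal H(y)$, where $\varepsilon\le L(\alpha/3)^{n+1}$. Then the sweep from $x$ contains a point $y$ with*
$$r(y)\le\alpha Le,\qquad|y-x|\le(1+\alpha)e. \tag{3.4}$$

*Proof.* Put
$$v=x-\bar x,\qquad z_j=y_j-\bar x-P_jv,\qquad \zeta_j=|z_j|/e+\varepsilon/L.$$
Suppose that $y_j$ has been produced and $\zeta_j\le(\alpha/3)^{n+1-j}$. This holds for $j=0$, since $z_0=0$.

Then $|z_j|\le\alpha e/3$. Hence $|y_j-\bar x|\le2e$ and
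$$|y_j-x|=|z_j-(I-P_j)v|\le(1+\alpha)e.$$
If $r(y_j)\le\alpha Le$, we are done.

Otherwise define $h_j$ and $p_j$ as in the sweep, even if $j=n$. Put $\xi=r(y_j)-\langle p_j,v\rangle$. Since $\langle p_j,v\rangle=\langle h_j,\,y_j-\bar x-z_j\rangle$,
$$\xi=\Big\langle\frac{F(y_j)}{r(y_j)},\,F(y_j)-H_j(y_j-\bar x)\Big\rangle+\langle h_j,z_j\rangle .$$
Therefore $|\xi|\le Le\zeta_j\le\alpha Le/3$, and
$$|p_j|\,e\ge r(y_j)-|\xi|>\alpha Le/2.$$
In particular $p_j\ne0$. As $P_n=0$, we have $j<n$, so $y_{j+1}$ is produced. The update formulas give $z_{j+1}=z_j-\xi p_j/|p_j|^2$. Thus
$$\zeta_{j+1}\le(1+2/\alpha)\,\zeta_j\le(\alpha/3)^{n-j}.$$
The induction must end with (3.4) at some $j\le n$. ∎

**Proof of Theorem 1(a).** Step 3 terminates by Lemma 3. Steps 1, 2 and 3 multiply the residual by at most $\frac23$, $\frac13$ and $\frac16$ respectively. None increases $\Phi$.

In the convex cases, $|x_{k+1}-z|\le|x_k-z|+D\sqrt{r_k}$ for every $z\in Z$, and $\sum\sqrt{r_k}<\infty$. So the sequence is bounded and $|x_k-z|$ converges for every $z\in Z$. Taking $z$ to be an accumulation point proves convergence.

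**Proof of Theorem 1(b).**

*Convergence.* If $|x_k-\bar x|<\rho$, then by (3.1)
$$|x_{k+1}-x_k|\le s_k:=D\sqrt{r_k}+Br_k.$$
The $s_k$ are summable. Choose $k$ with $e_k+\sum_{i\ge k}s_i<\rho$. From then on the sequence stays in the ball and has finite length. Hence it converges to $\bar x$.

For these $k$, the number $R_k$ can increase only if $R_k<2B$, and each increase at least doubles it. So $R_k$ equals a constant $R$ for all large $k$. Below, $k$ is always large. Let $L$ be both a Lipschitz constant of $F$ and a bound for $\mathcal H$ near $\bar x$.

*Location of the limit.* Each of the three steps gives $|x_{k+1}-x_k|\le2R(r_k-r_{k+1})$. Summing, and using the Lipschitz bound, we obtain
$$r_k/L\le e_k\le2Rr_k. \tag{3.5}$$

Suppose iteration $k$ ends in Step 2 or Step 3. Put $\eta_k=r_{k+1}/r_k$ in the first case and $\eta_k=\frac16$ in the second. By (3.5), $e_k\le|x_{k+1}-x_k|+2Rr_{k+1}$. Inserting the acceptance condition of the step gives the key estimate
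$$e_k\le(1-\eta_k)\,Rr_k. \tag{3.6}$$
Thus a slow step certifies that the limit lies well inside the ball of radius $Rr_k$ around $x_k$.

*Steps 2 and 3.* Put
$$\tau=\min\Big\{\frac1{1+3RL},\ \frac{\sqrt{\kappa_1/\kappa_2}}{RL}\Big\},\qquad \alpha=\tau\eta_k\in(0,1).$$

**Claim.** Neither $x_k$ nor any trial point satisfies (3.4) with $x=x_k$, $e=e_k$ and this $\alpha$.

Suppose that $y$ does. By (3.6),
$$r(y)\le\alpha LRr_k<\eta_kr_k,$$
so $y\ne x_k$. Also
$$\ell_k(y)\le e_k+\alpha(1+3RL)e_k\le(1-\eta_k)Rr_k+\eta_kRr_k=Rr_k.$$
In particular $|y-x_k|\le Rr_k\le D\sqrt{r_k}$. By (3.1),
$$\Phi(y)-\Phi(\bar x)\le\kappa_2(\alpha LR)^2r_k^2\le\kappa_1r_k^2\le\Phi(x_k)-\Phi(\bar x).$$
So $y$ is admissible, and Step 3 was not used. In Step 2 we get $r(y)<r_{k+1}$, contrary to the choice of $x_{k+1}$. This proves the Claim.

Lemma 4, with $\varepsilon=2\omega(2e_k)$, now forces
$$2\omega(2e_k)>L(\tau\eta_k/3)^{n+1}.$$
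Hence $\eta_k\le C\omega(2e_k)^{1/(n+1)}$. By (SS), Step 3 occurs only finitely often.

*Step 1.* Whenever $y^N$ is computed,
$$|y^N-\bar x|=\big|H^{-1}\big(H(x_k-\bar x)-F(x_k)\big)\big|\le\|H^{-1}\|\,\omega(e_k)\,e_k. \tag{3.7}$$
If $y^N$ is accepted, then $r_{k+1}\le L\|H^{-1}\|\omega(e_k)e_k$ and $\|H^{-1}\|r_{k+1}\le Dr_k$. Together with (3.5), these give
$$r_{k+1}^2\le2RLD\,\omega(e_k)\,r_k^2.$$

So $r_{k+1}\le C\omega(2e_k)^{1/(n+1)}r_k$ in every late iteration. By (3.5) and (3.1), this proves (b).

**Proof of Theorem 1(c).** By (3.7) and (3.5), both $|y^N-\bar x|$ and $r(y^N)$ are $o(r_k)$. Suppose Step 1 is rejected infinitely often. At those iterations (3.6) holds, so $\ell_k(y^N)\le Rr_k+o(r_k)$. Also $\|H^{-1}\|r(y^N)=o(r_k)$, and $y^N$ is safe for large $k$ by (3.1). So $y^N$ passes every test, a contradiction. The rate follows from (3.7). ∎

## 4. The two questions about the original method

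**Theorem 5.** *Let $c>0$ and $\sigma\in(0,\frac12)$. There is a convex semialgebraic $C^{1,1}$ function $\varphi$ on $\mathbb R^2$ with these properties.*

- *Its unique minimizer is $0$, and $|x|\le\kappa|\nabla\varphi(x)|$ for all $x$.*
- *$\nabla\varphi$ is directionally differentiable at $0$, and $\omega\equiv0$ for $\mathcal H=\partial F$.*
- *From an open set of starting points accumulating at $0$, method (1.1) takes unit steps and satisfies $q_1|x_k|\le|x_{k+1}|\le q_2|x_k|$ for all $k$, where $0<q_1\le q_2<1$.*

*Proof.* Choose an odd $m\ge5$ so large that $h=\pi/(4m)$ satisfies $2\tan^2 3h\le1-2\sigma$. Let $a_1,\dots,a_m$ be unit vectors spaced at equal angles $8h$. Choose $b$ with $\cos5h/\cos3h<b<1$. Let $\nu$ be the gauge of the rounded polygon
$$\Big\{x:\ \sum_{l=1}^m\max\{\langle a_l,x\rangle-b,\,0\}^3\le(1-b)^3\Big\},$$
and put $\varphi=\frac12\nu^2$.

This function is convex, semialgebraic and positively homogeneous of degree two. By the implicit function theorem it is $C^2$ off the origin, so by homogeneity it is $C^{1,1}$. Its gradient is positively homogeneous, hence directionally differentiable at $0$. Euler's identities
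$$\langle\nabla\varphi(x),x\rangle=\nu(x)^2,\qquad\nabla^2\varphi(x)x=\nabla\varphi(x)$$
give the error bound and $\omega\equiv0$.

If $x\neq0$ makes an angle at most $3h$ with $a_l$, then it makes an angle at least $5h$ with every other $a_i$. By the choice of $b$, we then have $\varphi=\frac12\langle a_l,\cdot\rangle^2$ near $x$.

Let $W$ be the set of $x$ with $0<c|x|\le\tan^2h$ whose angle with some $a_l$ lies in $[h,3h]$. For $x\in W$ write $x=ta_l+w$ with $w\perp a_l$. Then
$$t\tan h\le|w|\le t\tan3h,\qquad \mu:=c|\nabla\varphi(x)|=ct\le\tan^2h.$$
The unique solution of (1.1) is $d=-ta_l/(1+\mu)$, so
$$x^+:=x+d=w+\frac{\mu t}{1+\mu}\,a_l.$$

The angle between $x^+$ and $w$ is at most $h$. The angle between $w$ and $a_l$ is $2mh$, and $2m\equiv\pm2\pmod8$. So $w$ makes an angle of exactly $2h$ with some $a_i$. Hence the angle between $x^+$ and $a_i$ lies in $[h,3h]$. Moreover,
$$|x|^2\sin^2h\le|w|^2\le|x^+|^2\le2t^2\tan^23h\le(1-2\sigma)t^2.$$
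Thus $x^+\in W$. The unit step is accepted, because
$$\varphi(x^+)\le\tfrac12|x^+|^2\le\tfrac12t^2-\sigma t^2\le\varphi(x)+\sigma\langle\nabla\varphi(x),d\rangle.$$
Induction gives the theorem with $q_1=\sin h$ and $q_2=\sqrt{1-2\sigma}$. ∎

By Theorem 1, Algorithm A minimizes this function in finitely many iterations.

The next statement extends Facchinei's unit-step theorem [17] from semismooth to semismooth\* gradients.

**Proposition 6.** *Let $\varphi$ be $C^{1,1}$ near a stationary point $\bar x$ at which $\nabla\varphi$ is semismooth\*. Suppose that $x_k\to\bar x$ and, for some $\delta>0$,*
$$|x_k+d_k-\bar x|=o(|x_k-\bar x|),\qquad\langle\nabla\varphi(x_k),d_k\rangle\le-\delta|d_k|^2.$$
*Then for every $\sigma\in(0,\frac12)$ the unit step eventually satisfies the Armijo rule.*

*Proof.* The function
$$Q(x)=\varphi(x)-\varphi(\bar x)-\tfrac12\langle\nabla\varphi(x),x-\bar x\rangle$$
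is locally Lipschitz. Almost everywhere $\nabla^2\varphi$ exists and is symmetric, and there
$$\nabla Q(x)=\tfrac12\big(\nabla\varphi(x)-\nabla^2\varphi(x)(x-\bar x)\big)=o(|x-\bar x|).$$
So $Q$ has Lipschitz constant $o(t)$ on the ball of radius $t$ around $\bar x$. Hence $Q(x)=o(|x-\bar x|^2)$.

Since $x_k-\bar x=-d_k+o(|d_k|)$ and $\varphi(x_k+d_k)-\varphi(\bar x)=o(|d_k|^2)$, we get
$$\varphi(x_k+d_k)-\varphi(x_k)=\tfrac12\langle\nabla\varphi(x_k),d_k\rangle+o(|d_k|^2).$$
The conclusion follows. ∎

The proofs of [1, Theorems 3.8 and 4.3] establish both conditions on $d_k$ without hypothesis 4. They use that hypothesis only to accept the unit step. It can therefore be deleted from those theorems, and its counterpart from [1, Theorems 5.6 and 5.7].

## 5. The exact oracle cost

For $M\ge1$, let $\mathcal K_n(M)$ be the class of convex $\varphi:\mathbb R^n\to\mathbb R$ such that:

- $\varphi$ has a unique minimizer $\bar x$ and is $C^\infty$ off $\bar x$;
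- $\nabla\varphi$ is $M$-Lipschitz and is semismooth\* at $\bar x$;
- $|x-\bar x|\le M|\nabla\varphi(x)|$ for all $x$.

A *method* is a deterministic rule that chooses each query $y_t$ from the previous answers. The answer at $y_t$ is the germ of $\varphi$ there, so it includes all derivatives. Put
$$E_t=\min_{i\le t}|y_i-\bar x|.$$
The method is *$m$-step superlinear on $\varphi$* if some $E_t$ is zero or if $E_{t+m}/E_t\to0$.

**Theorem 7.** *For each $n\ge2$ there is $M_n$ such that the following hold for all $M\ge M_n$.*

**(a)** *No method is $(n-1)$-step superlinear on every function in $\mathcal K_n(M)$.*

**(b)** *Some method, using only gradients, Hessians and $M$, is $n$-step superlinear on every function in $\mathcal K_n(M)$.*

**(c)** *Algorithm A, which does not use $M$, is $(2n+1)$-step superlinear on every function in $\mathcal K_n(M)$.*

Part (a) uses a resisting oracle in the style of Nemirovski and Yudin [18]. The main task is to repeat it at infinitely many scales while preserving convexity and semismoothness\*.

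### 5.1 Models and gluing

Fix an even convex $C^\infty$ function $\theta$ with $\theta=0$ on $[-\frac12,\frac12]$ and $\theta(1)=1$. Let $N$ be the gauge of $\{x:\sum_i\theta(x_i)\le1\}$. It is a norm, it is $C^\infty$ off the origin, and it is nondecreasing in each $|x_i|$. It satisfies $|x|_\infty\le N(x)\le2|x|_\infty$. Since $\theta$ vanishes on $[-\frac12,\frac12]$, it has the following property.

**(Loc)** Near a point $x\ne0$, the coordinates with $|x_l|<\frac12|x|_\infty$ can be replaced by zero without changing $N$.

Let $S$ be the same norm in dimension two. It is a smoothed maximum: $S(u,v)=S(v,u)=u$ when $0\le v\le u/2$.

A *model with centre $c$* is a function $\frac12N(U^{\top}(x-c))^2$ with $U$ orthogonal. In this section $C$, $\Lambda_0$ and the constants in $O(\cdot)$ depend only on $n$.

**Lemma 8.** *There are $\Lambda_0\ge8$ and $C$ with the following property. Let $\psi_0,\psi_1$ be models with centres $c_0,c_1$. Let $\Lambda\ge\Lambda_0$ and $a,b>0$ satisfy*
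$$\log(b/a)\ge\Lambda,\qquad|c_1-c_0|\le a/\Lambda.$$
*Then there is a convex function $\psi$, of class $C^\infty$ off $c_1$, such that $\psi=\psi_1$ for $|x-c_0|\le2a$ and $\psi=\psi_0$ for $|x-c_0|\ge b/2$. Moreover, whenever $d=|x-c_1|>0$,*
$$\frac{d^2}C\le\psi(x)\le Cd^2,\qquad\|\nabla^2\psi(x)\|\le C,\qquad|\nabla\psi(x)-\nabla^2\psi(x)(x-c_1)|\le\frac{Cd}\Lambda. \tag{5.1}$$

*Proof.* Assume $c_0=0$. Put $\nu_i=\sqrt{2\psi_i}$ and $w=1/(128n)$. For $|x|\ge a$, both $\nu_i(x)$ lie in $[\,|x|/(2\sqrt n),\,4|x|\,]$. Hence $w\psi_0\le\psi_1/2$ and $w\psi_1\le\psi_0/2$ there.

For $\Lambda_0$ large, choose a smooth $\lambda:\mathbb R\to[0,1]$ such that:

- $\lambda=0$ below $\log(8a)$;
- $\lambda=1$ above $\log(b/(4\sqrt n))$;
- $\lambda'$ and $\lambda''$ are $O(1/\Lambda)$.

Define
$$A_0=\big[w+(1-w)\lambda(\log\nu_0)\big]\psi_0,\qquad A_1=\big[1-(1-w)\lambda(\log\nu_1)\big]\psi_1 .$$
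Each $A_i$ is the composition of $\nu_i$ with a function $s\mapsto\frac12s^2\chi(\log s)$, where $\chi\ge w$ and $\chi',\chi''=O(1/\Lambda)$. The first two derivatives of this function are $s(\chi+\frac12\chi')$ and $\chi+\frac32\chi'+\frac12\chi''$. Both are positive for $\Lambda_0$ large. So $A_0$, $A_1$ and $S(A_0,A_1)$ are convex.

By the choice of $w$ and $\lambda$, the function $S(A_0,A_1)$ equals $\psi_1$ for $a\le|x|\le2a$. It equals $\psi_0$ for $|x|\ge b/2$. Define $\psi=\psi_1$ on $|x|\le2a$ and $\psi=S(A_0,A_1)$ on $|x|\ge a$. This function is smooth off $c_1$. It is locally convex, hence convex.

For $|x|<2a$, (5.1) follows from homogeneity. Let $|x|\ge a$. Then $|c_1-c_0|/d\le2/\Lambda$. At the unit vector $z=(x-c_1)/d$, compare the functions
$$z\mapsto d^{-2}\psi(c_1+dz)\qquad\text{and}\qquad z\mapsto S\Big(\tfrac{w_0}2N(U_0^{\top}z)^2,\ \tfrac{w_1}2N(U_1^{\top}z)^2\Big).$$
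Here $U_i$ is the matrix of $\psi_i$, and $w_0,w_1\in[w,1]$ are the two bracketed weights evaluated at $x$.

The values and first two derivatives of these functions differ by $O(1/\Lambda)$. Indeed, the rescaled shift of centre and the $z$-derivatives of the weights are $O(1/\Lambda)$. Also, the arguments of $N$ and $S$ stay in fixed compact sets avoiding the origin.

The second function is homogeneous of degree two. On the unit sphere its values are bounded above and away from zero, and its first two derivatives are bounded, uniformly in all parameters. Euler's identity for its gradient now gives (5.1). ∎

We iterate the lemma. Put $\Lambda_j=\Lambda_0+j$, and start from a model $\varphi_0=\psi_0$. Obtain $\varphi_{j+1}$ from $\varphi_j$ by replacing it on the closed ball $\mathbb B_j=\mathbb B(c_j,b_j)$. The replacement is the gluing of $\psi_j$ to a new model $\psi_{j+1}$, with parameters $a_j,b_j,\Lambda_j$. We require
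$$b_{j+1}\le a_j/\Lambda_j. \tag{5.2}$$
Then $\mathbb B_{j+1}\subset\mathbb B(c_j,2a_j/\Lambda_j)\subset\mathbb B_j$. So $\varphi_{j+1}=\psi_{j+1}$ on a neighbourhood of $\mathbb B_{j+1}$, and the construction can continue.

**Lemma 9.** *There is $M_n$ such that every such $\varphi_j$, and the pointwise limit $\varphi_\infty$ of any infinite such sequence, belongs to $\mathcal K_n(M_n)$.*

*Proof.* Each $\varphi_j$ is locally convex. So all these functions are convex. Let $\varphi$ be one of them. Let $\bar x$ be its last centre or, for $\varphi_\infty$, the common point of the balls. Then $\varphi(\bar x)=0$, and $|\bar x-c_j|\le2b_j/\Lambda_j$ for every ball used.

Take $x\ne\bar x$. If $x$ lies in all the balls used, then $\varphi$ agrees near $x$ with a function satisfying (5.1) with centre $\bar x$.

Otherwise let $j$ be the first index with $x\notin\mathbb B_j$. Near $x$, the function $\varphi$ equals $\psi_0$ if $j=0$, and it equals the glued function with centre $c_j$ if $j\ge1$. Moreover,
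$$|\bar x-c_j|\le(2/\Lambda_j)\,|x-c_j|\le\tfrac14|x-c_j|.$$
So the first two estimates in (5.1) hold with centre $\bar x$ and a larger $C$. For $j\ge1$ we also get
$$|\nabla\varphi(x)-\nabla^2\varphi(x)(x-\bar x)|=O\big(|x-\bar x|/\Lambda_{j-1}\big). \tag{5.3}$$

The quadratic upper bound and convexity show that $\varphi$ is $C^1$. The Hessian bound makes $\nabla\varphi$ Lipschitz. Convexity gives
$$|\nabla\varphi(x)|\,|x-\bar x|\ge\varphi(x)\ge|x-\bar x|^2/C.$$
Finally, each $\varphi_j$ is a model near its minimizer, so its gradient is semismooth\* there. For $\varphi_\infty$ this follows from (5.3), since $j\to\infty$ as $x\to\bar x$. ∎

### 5.2 Proof of Theorem 7(a)

Suppose a method is $(n-1)$-step superlinear on all of $\mathcal K_n(M)$. We construct a sequence as in Lemma 9.

At stage $j$ we have $\varphi_j$, a time $T_j$ and a radius $\beta_j>0$. The first $T_j$ queries on $\varphi_j$ lie outside $\mathbb B(c_j,\beta_j)$. Initially $T_0=0$ and $\beta_0=1$.

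*Waiting for a large gain.* Write $\Lambda=\Lambda_j$ and run the method on $\varphi_j$. Either it queries $c_j$, or $E_t\to0$ and $\liminf E_t/E_{t-1}=0$. In both cases there are a time $t$ and a radius $b\in(0,\beta_j]$ such that
$$|y_i-c_j|>b\quad(i<t),\qquad|y_t-c_j|\le s:=\frac b{\Lambda\exp(2^n\Lambda)}.$$
In the first case, take the first hitting time and a small $b$. In the second, take $b=E_{t-1}/2$ for a suitable large $t$. Necessarily $t\ge T_j$. Put $a=\Lambda s$, so that $\log(b/a)=2^n\Lambda$.

*Resisting for $n$ queries.* Keep the answers before time $t$. We answer the next $n$ queries $z_1=y_t,z_2,\dots,z_n$ afresh.

On receiving $z_i$, choose a unit vector $u_i$ orthogonal to $u_1,\dots,u_{i-1}$ such that
$$z_i-c_j\in\operatorname{span}(u_1,\dots,u_i),\qquad\langle u_i,z_i-c_j\rangle\ge0.$$
Put $\xi_i(x)=\langle u_i,x-c_j\rangle+3^{-i}s$. Then answer as follows.

- If $|z_i-c_j|>\sqrt{ab}$, replace $b$ by $\sqrt{ab}$ and return the germ of $\varphi_j$.
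- Otherwise, replace $a$ by $\sqrt{ab}$ and return the germ of $\frac12N(\xi_1,\dots,\xi_i,0,\dots,0)^2$.

Let $a_j,b_j$ be the final radii. Each answer halves $\log(b/a)$, so $\log(b_j/a_j)=\Lambda$. The function $\psi_{j+1}=\frac12N(\xi_1,\dots,\xi_n)^2$ is a model with centre
$$c_{j+1}=c_j-s\sum_{i=1}^n3^{-i}u_i,\qquad|c_{j+1}-c_j|\le s\le a_j/\Lambda.$$
Glue it in to obtain $\varphi_{j+1}$.

*Consistency.* The queries before time $t$, and those of the first kind, lie outside $\mathbb B_j$. Their answers are therefore correct for $\varphi_{j+1}$.

Queries of the second kind lie in $\mathbb B(c_j,a_j)$, near which $\varphi_{j+1}=\psi_{j+1}$. For every $i$,
$$\xi_i(z_i)\ge3^{-i}s,\qquad\xi_l(z_i)=3^{-l}s\le\tfrac13\xi_i(z_i)\quad(l>i).$$
By (Loc), their answers are also correct.

The same inequality gives $|z_i-c_{j+1}|\ge3^{-n}s$ for all $i$. The earlier queries satisfy this bound too, since they are farther than $\Lambda s$ from $c_j$. Set $T_{j+1}=t+n$ and $\beta_{j+1}=\frac123^{-n}s$. This restores the induction hypothesis and ensures (5.2).

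*Conclusion.* Later stages change the function only in $\mathbb B(c_{j+1},\beta_{j+1})$. This ball contains the minimizer of $\varphi_\infty$ and none of the first $T_{j+1}$ queries. So the constructed queries are exactly those made on $\varphi_\infty$. At the time $t$ of each stage,
$$E_t\le3s,\qquad E_{t+n-1}\ge\tfrac123^{-n}s.$$
These times tend to infinity. Hence all $E_t$ are positive, and
$$\limsup_{t\to\infty}E_{t+n-1}/E_t\ge3^{-n}/6.$$
Since $\varphi_\infty\in\mathcal K_n(M)$ by Lemma 9, this is a contradiction. ∎

### 5.3 Proof of Theorem 7(b)

Write $F=\nabla\varphi$, and assume that no query equals $\bar x$. Let $\hat y_t$ be the latest of $y_0,\dots,y_t$ with least residual. Then
$$E_t/M\le r(\hat y_t)\le ME_t. \tag{5.4}$$
Put $l_i(z)=F(y_i)+\nabla^2\varphi(y_i)(z-y_i)$. A *model step* chooses $y_{t+1}$ to minimize
$$\max_{\max(0,\,t-n+1)\le i\le t}\frac{|l_i(z)|}{r(y_i)}\qquad\text{subject to}\quad|z-\hat y_t|\le Mr(\hat y_t).$$

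The method performs blocks of $n$ model steps. If a block fails to halve the best residual, the method takes gradient steps $y_{t+1}=\hat y_t-F(\hat y_t)/M$ until it is halved. The map $I-F/M$ is averaged, so these steps do not increase $r$ and they achieve the halving.

Hence $r(\hat y_t)\to0$. Every step satisfies $|y_{t+1}-\bar x|\le2Mr(\hat y_t)\le2M^2E_t$. It follows that $y_t\to\bar x$ and $|y_t-\bar x|\le2M^2E_t$.

We claim that $E_{t+n}/E_t\to0$ along the times $t$ followed by $n$ model steps. Otherwise, along a subsequence, there are limits
$$v_j=\lim\frac{y_{t+j}-\bar x}{E_t}\ne0,\qquad H_j=\lim\nabla^2\varphi(y_{t+j})\qquad(0\le j\le n).$$
Semismoothness\* gives $l_i(\bar x)=o(|y_i-\bar x|)=o(r(y_i))$. With the error bound, this yields $|H_jv_j|\ge|v_j|/M>0$.

The point $\bar x$ is feasible in every model step, so the optimal values tend to zero. Thus $l_{t+i}(y_{t+j})=o(E_t)$ for $0\le i<j\le n$. Subtracting $l_{t+i}(\bar x)$ gives $H_iv_j=0$ for $i<j$.

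The relations $H_iv_i\ne0$ and $H_iv_j=0$ for $i<j$ make $v_0,\dots,v_n$ linearly independent. This is impossible in $\mathbb R^n$, which proves the claim.

By (5.4), every late block halves the best residual. So all late steps are model steps, and $E_{t+n}/E_t\to0$. ∎

### 5.4 Proof of Theorem 7(c)

Assume that all $E_t$ are positive. Theorem 1 applies in Case I, and each late iteration makes at most $n+1$ queries.

If iteration $k$ ends in Step 1, its only query is $x_{k+1}$. Suppose it ends in Step 2. A trial point with $|y-\bar x|\le\tau\eta_ke_k$ would satisfy (3.4), contrary to the Claim in Section 3. So by (3.5), every trial point satisfies
$$|y-\bar x|>\tau\eta_ke_k\ge\frac{\tau}{2RL}\,e_{k+1}.$$

The sequence $e_k$ eventually decreases to zero. Hence there is $\delta>0$ such that $E_t\ge\delta e_{k+1}$ whenever query $t$ belongs to a late iteration $k$. The point $x_{k+2}$ has been queried by time $t+2n+1$. Therefore
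$$\frac{E_{t+2n+1}}{E_t}\le\frac{e_{k+2}}{\delta\, e_{k+1}}\to0 .\qquad∎$$
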